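\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo,microtype,amsmath,amssymb,amsthm,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dgh}{d_{GH}}
\newcommand{\diso}{d_{\cong}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Approximating the Gromov-Hausdorff Distance for Metric Trees:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Fox, Nath, Sidiropoulos and Wang showed that the Gromov-Hausdorff
distance between metric trees with $n$ vertices is NP-hard to approximate
within any factor below $3$, and can be approximated within a factor of
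$O(\min\{n,\sqrt{rn}\})$ in $O(n^{7/2}\log n)$ time, where $r$ is the largest
ratio of two edge lengths. We give short, self-contained proofs of both
results. The main simplification is in the algorithm: we reduce all inputs to
the case of long edges, by two operations that never increase the distance
between the trees.
\end{abstract}

\section{Introduction}

The Gromov-Hausdorff (GH) distance records how well the points of two metric
spaces can be paired up so that all distances are preserved up to a small
additive error~\cite{BBI}. It is zero exactly for isometric compact spaces.
Isometry of trees is easy to test, so metric trees are a natural class on which
to look for approximation algorithms.

Agarwal, Fox, Nath, Sidiropoulos and Wang~\cite{AFNSW} proved that no
polynomial-time algorithm achieves a factor below $3$ on trees unless
$\mathrm{P}=\mathrm{NP}$, and that a factor of $O(\min\{n,\sqrt{rn}\})$ is
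achievable. Their algorithm passes to the interleaving distance between merge
trees. It searches a list of candidate values for that distance, using one
decision procedure when all edges are long and a second, more intricate one
when some are short. We show that the first procedure is enough.

\paragraph{Related work.}
Schmiedl~\cite{Sch} proved hardness below the factor $3$ for finite metric
spaces. Farahbakhsh Touli and Wang~\cite{TW} gave fixed-parameter algorithms for
the GH distance between trees and for the interleaving distance. M\'emoli,
Rodr\'iguez-Mart\'in and Wan~\cite{MRW} compute a variant of the GH distance for
trees exactly, in polynomial time. We know of no proof of the
$O(\min\{n,\sqrt{rn}\})$ bound other than that of~\cite{AFNSW}.

The interleaving distance is due to Morozov, Beketayev and Weber~\cite{MBW}.
Gasparovic et al.~\cite[Theorem~4.1]{GMOTWW}, building on Munch and
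Stefanou~\cite{MS}, expressed it through the heights of lowest common ancestors.
Our Lemma~\ref{lem:formula} is their theorem, with correspondences in place of
labelings. Pineda Montoya et al.~\cite{PGPR} describe interleavings by pairs of
maps between leaves, and such maps appear in our proof of Lemma~\ref{lem:long}.
That proof also uses a principle familiar from phylogenetics: small errors in
the data on the leaves cannot change the shape of a tree with long
edges~\cite{Att}. Trimming is a standard operation on real trees~\cite{EPW}.
Coarsening two trees until they become isomorphic is the method by which
M\'emoli, Smith and Wan~\cite{MSW} compute the Gromov-Hausdorff ultrametric, and
the short-edge procedure of~\cite{AFNSW} also tests coarsened trees for
isomorphism.

\paragraph{Our results.}
We reprove the hardness theorem of~\cite{AFNSW} (Theorem~\ref{thm:hard}) and
their approximation theorems for the interleaving and GH distances
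(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}), with the same ratios and
running times. The algorithm rests on three observations.
\begin{enumerate}
\item If all edges are longer than twice the distance, then the distance is the
cost of the best isomorphism between the trees, which bipartite matching finds.
\item \emph{Squeezing} out the short gaps between consecutive node heights makes
all edges long. This gives a ratio linear in the number of nodes.
\item \emph{Trimming} the trees once, by $\sqrt{rn}$ times the shortest edge
length, leaves only $O(\sqrt{rn})$ nodes. The linear ratio, applied to the
trimmed trees, is then $O(\sqrt{rn})$.
\end{enumerate}
The first observation, its dynamic program and the use of trimming come
from~\cite{AFNSW}. Our contribution is the reduction of the general case to the
first observation through the other two. It removes the need for the
candidate-value lemma, the matching points and their auxiliary trees, the
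charging argument, and the piecewise construction of the output maps
in~\cite{AFNSW}. We also give a shorter proof of the first observation.

In Section~\ref{sec:hard} we keep the hardness construction of~\cite{AFNSW} and
only shorten its analysis. In Section~\ref{sec:root} we keep their choice of
roots, but justify it directly, and the constant $14$ in their comparison of the
two distances drops to $5$. The only outside results we use are the strong
NP-completeness of \textsc{3-Partition} and the Hopcroft-Karp matching algorithm.

\section{Preliminaries}

\paragraph{Metric trees and the Gromov-Hausdorff distance.}
A \emph{metric tree} is a finite tree with positive edge lengths, viewed as a
union of segments with the path metric $d$. Points inside edges belong to the
space. A \emph{correspondence} between two sets is a set $\C$ of pairs that
projects onto both of them. If $(x,y)\in\C$, we call $x$ and $y$
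\emph{partners}. For metric trees $T_1$ and $T_2$,
\[
\dis(\C)=\sup_{(x,y),(x',y')\in\C}|d(x,x')-d(y,y')|,
\qquad
\dgh(T_1,T_2)=\tfrac12\inf_{\C}\dis(\C).
\]
A \emph{$c$-approximation} of a quantity $D$ is a number in $[D,cD]$. In running
times, arithmetic operations and comparisons have unit cost.

\paragraph{Merge trees and the interleaving distance.}
A \emph{merge tree} is a rooted metric tree with an infinite upward ray attached
at the root, together with a \emph{height} function $h$ that increases at unit
speed along upward paths. We write $x\preceq x'$, and say that $x$ is
\emph{below} $x'$, if $x'$ is an ancestor of $x$ or equals $x$. The
\emph{leaves} are the minimal points. With $\lca$ denoting the lowest common
ancestor, put
\[
m(x,x')=h(\lca(x,x')).
\]
This is the largest height on the path from $x$ to $x'$. It does not decrease
when either argument moves up. Moreover,
\begin{equation}\label{eq:dm}
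h(x)=m(x,x),\qquad d(x,x')=2m(x,x')-h(x)-h(x').
\end{equation}

The \emph{nodes} of a merge tree are its leaves and branch points, that is, the
points $\lca(a,a')$ with $a,a'$ leaves, possibly equal. A merge tree with $k$
leaves has at most $2k-1$ nodes. An \emph{edge} joins a node to the next node
above it, its parent. The ray above the top node is not an edge.

Continuous maps $\alpha\colon X\to Y$ and $\beta\colon Y\to X$ between merge
trees are \emph{$\eps$-compatible} if both raise every height by exactly $\eps$,
and $x\preceq\beta(\alpha(x))$ and $y\preceq\alpha(\beta(y))$ for all $x$ and
$y$. The \emph{interleaving distance} $d_I(X,Y)$ is the infimum of the
$\eps\ge0$ for which such maps exist~\cite{MBW}.

\section{Hardness of Approximation}\label{sec:hard}

An instance of \textsc{3-Partition} consists of positive integers
$a_1,\dots,a_{3k}$ and $B$ with $\sum_i a_i=kB$ and $B/4<a_i<B/2$. The question
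is whether the $a_i$ can be split into $k$ groups, each with sum $B$. (The bounds
force every such group to be a triple.) The problem is NP-complete even when the
numbers are written in unary~\cite{GJ}.

We build two rooted trees with $kB$ leaves each. All leaves have height $0$, and
both roots have height $11$. The edge at a leaf is called a \emph{leg}.
\begin{itemize}
\item The root of $T_1$ has a single child, at height $10$. That vertex has
children $p_1,\dots,p_{3k}$ at height $8$, and $p_i$ carries $a_i$ legs.
\item The root of $T_2$ has children $q_1,\dots,q_k$ at height $9$, and each
$q_j$ carries $B$ legs.
\end{itemize}

\begin{lemma}\label{lem:gap}
If the instance has a solution, then $\dgh(T_1,T_2)\le1$. If it has none, then
$\dgh(T_1,T_2)\ge3$.
\end{lemma}

\begin{proof}
Given a solution, match the leaves bijectively so that the leaves at $p_i$ go to
leaves at $q_j$ whenever $a_i$ is in group $j$. If $a,a'$ are matched to $b,b'$,
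then $(m(a,a'),m(b,b'))$ is one of $(0,0)$, $(8,9)$, $(10,9)$ and $(10,11)$. For
every matched pair and every $t\in[0,11]$, make their ancestors at height $t$
partners. The ancestors of $a$ and $a'$ at heights $t$ and $t'$ are at distance
$2\max\{m(a,a'),t,t'\}-t-t'$, and the same formula holds in $T_2$. So this
correspondence has distortion at most $2$.

Conversely, take a correspondence with distortion less than $6$, and choose a
partner for each leaf of $T_2$. These leaves are pairwise at least $18$ apart, so
the chosen points are pairwise more than $12$ apart. A point of $T_1$ of height
at least $8$ is within $12$ of every point, and the legs of $T_1$ have length
$8$. Hence the $kB$ chosen points lie on distinct legs, one on each. Two chosen
points below the same $p_i$ are at most $16$ apart. Their leaves in $T_2$ are
thus less than $22$ apart, and so lie below the same $q_j$. Putting $a_i$ in
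group $j$ gives a solution.
\end{proof}

Subdividing all edges into unit segments does not change the metric spaces, and
the trees still have polynomial size. This proves the following.

\begin{theorem}\label{thm:hard}
For every $c<3$, it is NP-hard to compute a $c$-approximation of the GH distance
between two metric trees, even if every edge has length $1$.
\end{theorem}

\section{From Gromov-Hausdorff to Interleaving Distance}\label{sec:root}

For a correspondence $\C$ between two merge trees, define its \emph{error}
\[
\err(\C)=\sup_{(x,y),(x',y')\in\C}|m(x,x')-m(y,y')|.
\]
Taking the two pairs equal shows that the heights of partners differ by at most
$\err(\C)$. We will use $d_I$ only through the next formula. A reader interested
only in the GH distance may take it as the definition.

\begin{lemma}\label{lem:formula}
$d_I(X,Y)=\inf_{\C}\err(\C)$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be $\eps$-compatible. They send upward paths to upward paths,
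so they preserve $\preceq$. The set
$\C=\{(x,y): y\preceq\alpha(x),\ x\preceq\beta(y)\}$ contains all pairs
$(x,\alpha(x))$ and $(\beta(y),y)$, so it is a correspondence. For
$(x,y),(x',y')\in\C$, the point $\alpha(\lca(x,x'))$ is above $y$ and $y'$.
Hence $m(y,y')\le m(x,x')+\eps$, and by symmetry $\err(\C)\le\eps$.

Now let $\err(\C)\le\eps$. For $x\in X$, choose a partner $y$ and let $\alpha(x)$
be the ancestor of $y$ at height $h(x)+\eps$. If $x'\preceq x$ and
$(x',y')\in\C$, then $m(y,y')\le h(x)+\eps$, so $y'\preceq\alpha(x)$. Thus
$\alpha(x)$ is above every partner of $x$, and $\alpha$ preserves $\preceq$. It
follows that $\alpha$ is an isometry on each edge and on the ray, and so is
continuous. Define $\beta$ in the same way. Then
$x\preceq\beta(y)\preceq\beta(\alpha(x))$, and symmetrically for
$\alpha\circ\beta$.
\end{proof}

For a vertex $u$ of a metric tree $T$, let $T^u$ be the merge tree obtained by
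rooting $T$ at $u$, setting $h=-d(u,\cdot)$ on $T$, and attaching a ray at $u$.
Number the two input trees so that $\diam T_1\ge\diam T_2$. Fix a longest path in
$T_1$, call its endpoints $u$ and $u'$, and put
\[
\Delta=\min_{v\text{ a vertex of }T_2} d_I(T_1^u,T_2^v).
\]

\begin{theorem}\label{thm:root}
$\tfrac12\dgh(T_1,T_2)\le\Delta\le5\,\dgh(T_1,T_2)$.
\end{theorem}

\begin{proof}
Take a correspondence of error $\eps$ between $T_1^u$ and $T_2^v$, and retract
each attached ray to its root. The retraction replaces $m$ by $\min\{m,0\}$, so
we get a correspondence between $T_1$ and $T_2$ that changes $m$ by at most
$\eps$. By~\eqref{eq:dm} its distortion is at most $4\eps$. This gives the first
inequality.

For the second, let $\C$ be a correspondence between $T_1$ and $T_2$ with
distortion $\delta$, and let $z,z'$ be partners of $u,u'$. Then
$d(z',z)\ge\diam T_2-\delta$. Prolong the path from $z'$ to $z$ until it ends at
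a vertex $v$. The prolonged path has length at most $\diam T_2$, so
$d(z,v)\le\delta$. Hence $|d(u,x)-d(v,y)|\le2\delta$ for all $(x,y)\in\C$; that
is, the heights of partners in $T_1^u$ and $T_2^v$ differ by at most $2\delta$.
By~\eqref{eq:dm}, $\C$ changes $m$ by at most $(\delta+2\delta+2\delta)/2$. Add
to $\C$ the pairs of ray points of equal positive height. This creates no further
error, because $m(x,x')=\max\{h(x),h(x')\}$ whenever $h(x)>0$. So
$\Delta\le5\delta/2$, and we take the infimum over $\C$.
\end{proof}

\section{Approximating the Interleaving Distance}

Throughout this section, $X$ and $Y$ are merge trees with at most $n$ nodes in
total.

\paragraph{Trees with long edges.}
An \emph{isomorphism} is a bijection $\pi$ from the nodes of $X$ to the nodes of
$Y$ that preserves $\preceq$ in both directions. Its \emph{cost} is
$\max_v|h(v)-h(\pi(v))|$. Let $\diso(X,Y)$ be the least cost of an isomorphism,
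or $\infty$ if there is none.

\begin{lemma}\label{lem:long}
We have $d_I(X,Y)\le\diso(X,Y)$, with equality if every edge of $X$ and $Y$ is
longer than $2d_I(X,Y)$.
\end{lemma}

\begin{proof}
Extend an isomorphism linearly over the edges, and by a translation over the ray.
The extension commutes with $\lca$ and changes heights by at most the cost. Its
graph is therefore a correspondence whose error is at most the cost.

For the equality, take any $\eps>d_I(X,Y)$ such that all edges are longer than
$2\eps$, and a correspondence of error at most $\eps$. It suffices to find an
isomorphism of cost at most $\eps$. For each leaf $a$ of $X$, choose a partner
$y_a$ and a leaf $\varphi a\preceq y_a$. For each leaf $b$ of $Y$, choose a
partner $x_b$ and a leaf $\psi b\preceq x_b$. Since $m$ is monotone,
\begin{equation}\label{eq:oneway}
m(\varphi a,\varphi a')\le m(y_a,y_{a'})\le m(a,a')+\eps,
\quad\text{and likewise}\quad
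m(\psi b,\psi b')\le m(b,b')+\eps .
\end{equation}
For $b=\varphi a$ we also have
\[
m(a,\psi b)\le m(a,x_b)\le m(y_a,b)+\eps=h(y_a)+\eps\le h(a)+2\eps .
\]
The node $\lca(a,\psi b)$ is thus at most $2\eps$ above $a$. So it equals $a$,
and $\psi b=a$. By symmetry $\varphi$ and $\psi$ are inverse bijections, and
\eqref{eq:oneway} becomes
\begin{equation}\label{eq:twoway}
|m(a,a')-m(\varphi a,\varphi a')|\le\eps .
\end{equation}

Suppose a leaf $c$ is not below $\lca(a,a')$. Then $\lca(a,c)$ is at least one
edge above $\lca(a,a')$, so $m(a,c)>m(a,a')+2\eps$. By~\eqref{eq:twoway},
$m(\varphi a,\varphi c)>m(\varphi a,\varphi a')$, so $\varphi c$ is not below
$\lca(\varphi a,\varphi a')$. The same argument applies to $\psi$. Hence
$\varphi$ maps the leaves below $\lca(a,a')$ onto the leaves below
$\lca(\varphi a,\varphi a')$. Nodes are ordered by inclusion of their sets of
leaves, so $\lca(a,a')\mapsto\lca(\varphi a,\varphi a')$ is a well-defined
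isomorphism. Its cost is at most $\eps$ by~\eqref{eq:twoway}.
\end{proof}

The next lemma is the usual matching recursion for trees~\cite{Mat,AFNSW}.

\begin{lemma}\label{lem:dp}
Given $\eps\ge0$, we can decide whether $\diso(X,Y)\le\eps$ in $O(n^{5/2})$ time.
We can compute $\diso(X,Y)$ in $O(n^{5/2}\log n)$ time.
\end{lemma}

\begin{proof}
The subtrees below nodes $v\in X$ and $w\in Y$ have an isomorphism of cost at
most $\eps$ if and only if $|h(v)-h(w)|\le\eps$ and the children of $v$ and $w$
can be perfectly matched in pairs with the same property. We evaluate this
bottom-up for all pairs. Let $c_v$ denote the number of children of $v$. A
matching is needed only when $c_v=c_w$, and then the Hopcroft-Karp
algorithm~\cite{HK} takes time $O(c_v^{5/2})=O(\sqrt n\,c_vc_w)$. The sum over
all pairs is $O(n^{5/2})$. If $\diso(X,Y)$ is finite, it is one of the $O(n^2)$
numbers $|h(v)-h(w)|$, so sorting and binary search find it.
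\end{proof}

\paragraph{Trees with short edges.}
We use two operations. Each produces a new merge tree, in linear time after
sorting, together with a map $p$ from $X$ onto it.

To \emph{trim} $X$ by $L>0$, let $p$ send each point to its ancestor $L$ higher,
and let $X_L=p(X)$. This tree consists of the points that are at least $L$ above
some leaf. We have
\begin{equation}\label{eq:trim}
m(px,px')=\max\{m(x,x'),\ h(x)+L,\ h(x')+L\}.
\end{equation}

To \emph{squeeze} a set $S\subset\mathbb R$ out of $X$, where $S$ is a finite
union of closed intervals of total length $|S|$, put
$\sigma(t)=t-|S\cap(-\infty,t]|$. Contract each component of $h^{-1}(S)$ to a
point, and replace $h$ by $\sigma\circ h$. Call the result $X/S$, and let $p$ be
the quotient map. Every node of $X/S$ is the image of a node of $X$. Since
$\sigma$ is nondecreasing, and $p$ maps the path between two points onto the path
between their images,
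\begin{equation}\label{eq:squeeze}
m(px,px')=\sigma(m(x,x')).
\end{equation}

\begin{lemma}\label{lem:ops}
For all $L$ and $S$ as above,
\begin{align*}
d_I(X_L,Y_L)&\le d_I(X,Y)\le d_I(X_L,Y_L)+L,\\
d_I(X/S,Y/S)&\le d_I(X,Y)\le d_I(X/S,Y/S)+|S|.
\end{align*}
\end{lemma}

\begin{proof}
Write $p$ for the map on either tree. If the values of $m$ and $h$ change by at
most $\eps$, then so do the right-hand sides of~\eqref{eq:trim}
and~\eqref{eq:squeeze}. So taking the image of a correspondence under $p\times p$
does not increase its error. This gives the left inequalities.

In both trees, $m(px,px')-m(x,x')$ lies in $[0,L]$ for trimming and in $[-|S|,0]$
for squeezing. So taking the preimage of a correspondence increases its error by
at most $L$ or $|S|$, respectively. This gives the right inequalities.
\end{proof}

Squeezing alone gives a linear ratio.

\begin{lemma}\label{lem:linear}
A $2n$-approximation of $d_I(X,Y)$ can be computed in $O(n^{5/2}\log n)$ time.
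\end{lemma}

\begin{proof}
Put $D=d_I(X,Y)$. List the distinct heights of the nodes of both trees, and call
the closed intervals between consecutive heights \emph{gaps}. Order the $N<n$
gaps by their lengths $g_1\le\dots\le g_N$, and let $S_j$ be the union of the
first $j$ gaps. Call $j$ \emph{good} if $\diso(X/S_j,Y/S_j)=0$. The index $N$ is
good, because squeezing all gaps turns both trees into rays starting at the same
height. With $O(\log n)$ tests from Lemma~\ref{lem:dp}, binary search finds a
good $j$ such that either $j=0$ or $j-1$ is not good. We return $|S_j|$.

Since $j$ is good, Lemmas~\ref{lem:long} and~\ref{lem:ops} give $D\le|S_j|$. If
$j=0$, we are done. Otherwise $|S_j|\le ng_j$, and it remains to show that
$g_j\le2D$.

Suppose that $g_j>2D$, and let $X'=X/S_{j-1}$ and $Y'=Y/S_{j-1}$. Any two node
heights in $X'$ and $Y'$ are equal or differ by at least $g_j$. In particular,
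every edge is longer than $2D\ge2d_I(X',Y')$. By Lemma~\ref{lem:long},
$\diso(X',Y')\le D<g_j$. But $\diso(X',Y')$ is a difference of two node heights,
so it must be $0$. Then $j-1$ is good, a contradiction.
\end{proof}

\paragraph{Combining the cases.}
It remains to trim once before squeezing.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be merge trees with at most $n$ nodes in total, and let $\ell>0$
and $r\ge1$ be given. Suppose that every edge has length at least $\ell$, and
that the edges of both trees have total length at most $rn\ell$. Then an
$O(\min\{n,\sqrt{rn}\})$-approximation of $d_I(X,Y)$ can be computed in
$O(n^{5/2}\log n)$ time. In particular, this holds when $\ell$ and $r\ell$ are
the least and greatest edge lengths.
\end{theorem}

\begin{proof}
If $r\ge n$, apply Lemma~\ref{lem:linear}. Otherwise put
$k=\lceil\sqrt{rn}\rceil\le n$ and $L=k\ell$.

Below each leaf of $X_L$ there is a downward path of length $L$ in $X$, and the
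paths for different leaves are disjoint. Unless $X_L$ has only one leaf, these
paths lie below the top node of $X$, and so are covered by its edges. The same is
true for $Y$. Hence $X_L$ and $Y_L$ together have at most $2+rn\ell/L\le k+2$
leaves, and at most $2k+2$ nodes. Lemma~\ref{lem:linear} therefore gives a
$(4k+4)$-approximation $U$ of $d_I(X_L,Y_L)$. We return
\[
\min\{\diso(X,Y),\ U+L\}.
\]

By Lemmas~\ref{lem:long} and~\ref{lem:ops}, both terms are at least
$D=d_I(X,Y)$. If $\ell>2D$, the first term equals $D$ by Lemma~\ref{lem:long}. If
$\ell\le2D$, then $L\le2kD$, and $U\le(4k+4)D$ by Lemma~\ref{lem:ops}. The second
term is then at most $(6k+4)D$. The running time follows from
Lemmas~\ref{lem:dp} and~\ref{lem:linear}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $T_1$ and $T_2$ be metric trees with $n$ vertices in total, and let $r$ be
their greatest edge length divided by their least. Then an
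$O(\min\{n,\sqrt{rn}\})$-approximation of $\dgh(T_1,T_2)$ can be computed in
$O(n^{7/2}\log n)$ time. For unit edge lengths the ratio is $O(\sqrt n)$.
\end{corollary}

\begin{proof}
Choose $u$ as in Section~\ref{sec:root}, and let $\ell$ be the least edge length.
For each vertex $v$ of $T_2$, the nodes of $T_1^u$ and $T_2^v$ are input
vertices, and their edges are non-overlapping unions of input edges. So
Theorem~\ref{thm:main} applies with the same $n$, $\ell$ and $r$; let $c$ be its
ratio. Run it for every $v$, and return twice the smallest result. The output
lies in $[2\Delta,2c\Delta]$, so it is a $10c$-approximation of $\dgh(T_1,T_2)$
by Theorem~\ref{thm:root}.
\end{proof}

\section{Conclusion}

The approximation theorem of~\cite{AFNSW} follows from one structural fact,
Lemma~\ref{lem:long}, together with two operations that do not increase the
distance. Since only the total edge length enters the proof, $r$ may be replaced
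by the average edge length divided by the least. The argument does not narrow the
gap between the lower bound $3$ and the upper bound $O(\sqrt n)$ for unit
lengths. It does show where the square root comes from: for unit lengths,
trimming by $L$ costs $L$, and squeezing what remains costs a factor of
$O(1+n/L)$.

\end{document}
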